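# Sharp Bounds on the Probability of Causation: A Classification of All Unconfounded Causal Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Tian and Pearl (2000) found the sharp bounds on the probability that a binary exposure caused a binary outcome. Dawid et al. (2024) and Demuru et al. (2026) found the sharp bounds in the presence of binary mediators. For mediators with more levels, and for general graphs, the available tools are bounds that need not be sharp and programs of exponential size. We determine, for every causal graph without hidden confounding, whether the sharp bounds can be computed efficiently. The lower bound is given by an explicit sequence of optimal transport problems when there are at most three mediators, the mediating subgraph has no unshielded collider, and the covariates satisfy a nesting condition. For every other graph the problem is NP-complete. The upper bound is tractable under the same conditions together with a direct edge from exposure to outcome, and is NP-complete otherwise. We also give plug-in estimators with finite-sample guarantees. Two examples show that a three-level mediator can raise the lower bound past one half, and that the formula fails with four mediators.

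## 1 Introduction

A trial measures how an exposure changes the frequency of an outcome. A court or a physician often needs to know whether one person's outcome was due to the exposure. Suppose that a patient took a drug and then had a stroke. The probability of causation, also called the probability of necessity, is the chance that the stroke would not have occurred without the drug (Pearl, 1999). It involves two potential outcomes that are never seen together, so even a perfect trial only confines it to an interval (Tian and Pearl, 2000). Studies usually record more than exposure and outcome, such as age and the blood pressure through which the drug acts. Even if these variables were not recorded for the patient, their distribution and their causal graph can narrow the interval.

How far the interval narrows has been worked out one graph at a time. Kuroki and Cai (2011) treated covariates. Dawid et al. (2016, 2024) treated a binary mediator and chains of binary mediators, and Demuru et al. (2026) obtained sharp bounds for complete and partial mediation through one binary variable. Mueller et al. (2022) and Shu et al. (2026) allow a mediator with many levels, but their mediator bounds leave the lower endpoint unchanged. Zhou and Sun (2026) handle general graphs when every variable is recorded for the individual. Without such a record, the sharp bounds solve a polynomial program with exponentially many unknowns (Balke and Pearl, 1994; Zhang et al., 2022). Sachs et al. (2023) and Bellot (2026) study when such programs are linear, and Zaffalon et al. (2024) prove NP-hardness over the class of polytrees. To our knowledge, it has remained open which graphs allow the sharp bounds on the probability of causation to be computed in polynomial time.

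We answer this question for every directed acyclic graph with finite variables and no hidden confounding. Under two graphical conditions we give a formula for the lower bound and construct a model that attains it. The model preserves each unit's rank in the last two mechanisms and glues optimal couplings along a forest in the first two. If either condition fails, the lower bound is NP-hard to compute, even to inverse polynomial accuracy. We classify the upper bound as well. The classification also applies to the probability of sufficiency and to the probability of necessity and sufficiency. All proofs are in the supplementary material at the end.

## 2 Notation and definitions

Fix a directed acyclic graph $G$ whose vertices are variables with finite ranges. The exposure $X$ and the outcome $Y$ are binary, and $X$ is an ancestor of $Y$. Let $V(p)$ be the value that a variable $V$ takes when its parents are set to $p$. The vector $R_V=\{V(p)\}_p$ is the *response function* of $V$. Observed values, and the potential outcomes $Y_0,Y_1$ under $X=0,1$, are obtained by recursive substitution.

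**Assumption 1** (No hidden confounding). The response functions $R_V$ are mutually independent.

This is the structural model with independent errors. The data are tables $K_V(v\mid p)$ with rational entries. A model is *compatible* if it satisfies Assumption 1 and $\mathrm{pr}\{V(p)=v\}=K_V(v\mid p)$ for all $V,v,p$. For a strictly positive observed distribution, the tables are its conditional probabilities, and compatibility means reproducing that distribution. Running times are measured in the length of the tables. The graph stays fixed, while the numbers of levels may grow.

A *mediator* is a vertex, other than $X$ and $Y$, on a directed path from $X$ to $Y$. Let $H$ be the subgraph induced by $X$, $Y$ and the mediators. A *covariate* is a vertex other than $X$ that is not a descendant of $X$. Let $C$ be the vector of covariates. Every parent of a mediator or of $Y$ is either in $H$ or a covariate.

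Assume $\mathrm{pr}(X=1,Y=1)>0$. The probability of causation is
$$\mathrm{PN}=\mathrm{pr}(Y_0=0\mid X=1,Y=1).$$
Let $w$ be the law of $C$ given $X=1$, and put
$$r_x=\mathrm{pr}(Y_x=1\mid X=1),\qquad D=\mathrm{pr}(Y_0\ne Y_1\mid X=1).$$
The response functions of the mediators and of $Y$ are independent of $(C,X)$. Conditioning on $X=1$ therefore amounts to drawing $C$ from $w$, and the tables determine $w$, $r_0$ and $r_1$. Given $X=1$, the probabilities of $(Y_0,Y_1)=(0,1)$ and $(1,0)$ have sum $D$ and difference $r_1-r_0$. Hence
$$\mathrm{PN}=\frac{D+r_1-r_0}{2r_1}.\tag{1}$$

The compatible laws of the response functions form a product of polytopes, on which $D$ is continuous. So $D$ ranges over a closed interval $[D^-,D^+]$, and (1) gives the sharp bounds $\mathrm{PN}^-$ and $\mathrm{PN}^+$.

Two related quantities need only a change of $w$ in the definitions of $D$, $r_0$ and $r_1$. With $w$ the marginal law of $C$, the probability of necessity and sufficiency is $(D+r_1-r_0)/2$. With $w$ the law of $C$ given $X=0$, the probability of sufficiency is $(D+r_1-r_0)/\{2(1-r_0)\}$.

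## 3 Sharp bounds and required graphical conditions

### 3.1 Conditions required for efficient computation

**Condition 1** (No unshielded collider). Any two vertices of $H$ with a common child in $H$ are adjacent.

**Lemma 1.** *Under Condition 1, the vertices of $H$ lie on one directed path*
$$X=V_0\to V_1\to\cdots\to V_n\to V_{n+1}=Y.$$
*Every parent of $V_{t+1}$ in $H$, other than $V_t$, is a parent of $V_t$.*

Condition 1 covers both a chain and a graph containing all forward edges. It excludes parallel mediators. Its role resembles that of solubility in influence diagrams (Lauritzen and Nilsson, 2001): each mechanism sees the earlier variables of $H$ that will matter later.

Let $B_t$ be the set of covariate parents of $V_t$. Call a mediator $V_t$ *early* if $t=1$, or if $t=2$ and $B_1\subseteq B_2$. Call it *late* if $t=n$ and $B_{n+1}\subseteq B_n$.

**Condition 2** (Early or late mediators). Every mediator is early or late.

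Condition 2 is automatic for $n\le1$. For $n=2$ it requires $B_1\subseteq B_2$ or $B_3\subseteq B_2$. For $n=3$ it requires $B_1\subseteq B_2$ and $B_4\subseteq B_3$. It fails for $n\ge4$. When every mediator and the outcome have the same covariate parents, it says just that $n\le3$.

### 3.2 Formulas for the sharp bounds

Assume Condition 1. For $0\le t\le n$, let the *state* $S_t$ be the vector of parents of $V_{t+1}$ in $H$, and let $S_{n+1}=Y$. Thus $S_0=X$. By Lemma 1, $S_t$ consists of $V_t$ and some coordinates of $S_{t-1}$. The table of $V_t$ therefore determines the law $P_t(\cdot\mid s,b)$ of $S_t$ given $S_{t-1}=s$ and $B_t=b$.

For a pseudometric $d$ on a finite set, let $\mathcal T_d(\mu,\nu)$ be the minimum of $E\,d(Z,Z')$ over couplings $Z\sim\mu$, $Z'\sim\nu$. Put $B_{n+2}=\emptyset$ and $d_{n+1}(y,y')=|y-y'|$. For $t=n+1,\ldots,1$, define
$$
\begin{aligned}
e_{t,b}(z,z')&=E_w\{d_t(z,z';B_{t+1})\mid B_t=b\},\\
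d_{t-1}(s,s';b)&=\mathcal T_{e_{t,b}}\{P_t(\cdot\mid s,b),P_t(\cdot\mid s',b)\},
\end{aligned}\tag{2}
$$
with $e_{t,b}=0$ if $b$ has probability zero. Averaging and optimal transport preserve the triangle inequality, so all these functions are pseudometrics.

Recursions of this kind define nested transport distances (Pflug and Pichler, 2012; see Cheridito and Eckstein, 2025, for causal graphs). Transport has also been used to bound path-specific effects (arXiv:2612.15458). The obstacle here is that (2) chooses a separate coupling for each pair $(s,s')$, whereas a causal model must supply one joint law for the responses at all $s$. The next two lemmas give the situations in which we can reconcile these choices.

**Lemma 2.** *Let $(P_s)$ be a finite family of laws on a finite set with a real score $g$. Let $F_s$ be the distribution function of $g$ under $P_s$. There is a random vector $(Z_s)$ with $Z_s\sim P_s$ in which every pair is optimally coupled for the cost $|g(z)-g(z')|$. The optimal cost of the pair $(s,s')$ is $\int|F_s-F_{s'}|$.*

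This is the classical quantile coupling (Vallender, 1974), known in causal inference as rank preservation (Heckman et al., 1997).

**Lemma 3.** *(i) For any pseudometric $d$ and laws $\mu,\nu$ on a finite set, there is an optimal coupling $\pi$ such that the edges $\{z,z'\}$ with $z\ne z'$ and $\pi(z,z')>0$ form a forest.*

*(ii) Suppose that a law is assigned to each vertex of a forest, and a coupling of the two endpoint laws to each edge. Then one joint law has all these couplings as marginals.*

Both facts are classical; part (ii) is the simplest case of Vorob'ev (1962). Lemma 2 handles the outcome and a late mediator, and Lemma 3 handles the early mediators.

**Theorem 1.** *Under Assumption 1 and Conditions 1 and 2,*
$$D^-=E_w\{d_0(0,1;B_1)\}.\tag{3}$$
*If also $X$ is a parent of $Y$, then $D^+=1-\widetilde D^-$. Here $\widetilde D^-$ is (3) evaluated after exchanging the two outcome probabilities in every row of $K_Y$ with $X=1$. These values, and hence the corresponding bounds in (1), are computable exactly in polynomial time.*

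With no mediators, Theorem 1 gives the stratified bounds of Kuroki and Cai (2011). With one mediator it takes a simple form.

**Corollary 1.** *Suppose there is one mediator and no covariate, with or without the edge $X\to Y$. Let $F_x$ be the distribution function, under exposure $x$, of the risk $Q=K_Y(1\mid\text{parents of }Y)$. Then*
$$\mathrm{PN}^-=\frac1{r_1}\int_0^1\{F_0(u)-F_1(u)\}_+\,du.$$
*This equals the Tian–Pearl bound $\max(0,1-r_0/r_1)$ if and only if $F_0-F_1$ does not change sign.*

For a binary complete mediator, $Q$ has at most two values, so no sign change is possible. This explains why Dawid et al. (2016) found no improvement in the lower bound. Example 1 shows that three levels suffice for a large improvement.

### 3.3 Hardness under all other causal graphs

The conditions of Theorem 1 cannot be weakened on any graph, unless $\mathrm P=\mathrm{NP}$.

**Theorem 2.** *Fix $G$, and let the input consist of the tables and a rational number $\theta$.*

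*(i) If Condition 1 or Condition 2 fails, deciding whether $\mathrm{PN}^-\le\theta$ is NP-complete. Unless $\mathrm P=\mathrm{NP}$, no algorithm approximates $\mathrm{PN}^-$ within $\epsilon$ in time polynomial in the input length and $1/\epsilon$.*

*(ii) If Condition 1 or Condition 2 fails, or if $X$ is not a parent of $Y$, deciding whether $\mathrm{PN}^+\ge\theta$ is NP-complete.*

*Both statements hold for strictly positive tables and a randomized exposure. They also hold for the probability of sufficiency and the probability of necessity and sufficiency.*

Theorems 1 and 2 cover every graph. Table 1 lists some common cases.

**Table 1.** Complexity of the sharp bounds. Covariates are absent unless mentioned.

| Graph | Lower bound | Upper bound |
|---|---|---|
| One mediator with $X\to Y$, any covariates | polynomial | polynomial |
| One mediator without $X\to Y$, any covariates | polynomial | NP-complete |
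| Chain of two or three mediators | polynomial | NP-complete |
| Two or three mediators, all forward edges | polynomial | polynomial |
| Two parallel mediators | NP-complete | NP-complete |
| Chain of two mediators, plus $X\to Y$ | NP-complete | NP-complete |
| Chain of two mediators, plus $V_1\leftarrow C\to Y$ | NP-complete | NP-complete |
| Any graph with four or more mediators | NP-complete | NP-complete |

## 4 Estimation

The sharp bounds are stable under errors in the tables, whatever the graph. For two collections of tables on the same ranges, let
$$\delta(K,K')=\sum_V\max_p\mathrm{TV}\{K_V(\cdot\mid p),K'_V(\cdot\mid p)\},$$
where TV is total variation distance.

**Lemma 4.** *For any event determined by $(X,Y_0,Y_1)$, the sharp bounds on its probability under $K$ and under $K'$ differ by at most $2\delta(K,K')$.*

Suppose we have $N$ independent observations from a strictly positive distribution. We first estimate each table by conditional frequencies, giving $\widehat K$. We then compute the sharp bounds $\widehat{\mathrm{PN}}{}^\pm$ for $\widehat K$, using Theorem 1 when it applies.

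Let $k_V$ be the number of levels of $V$. Let $N_{V,p}$ count the observations in which the parents of $V$ equal $p$, and let $T$ be the number of pairs $(V,p)$. Let $\hat r$ be the value of $\mathrm{pr}(X=1,Y=1)$ under $\widehat K$, and put
$$\hat\delta=\sum_V\max_p\left\{\frac{k_V\log2+\log(T/\alpha)}{2N_{V,p}}\right\}^{1/2}.$$

**Corollary 2.** *With probability at least $1-\alpha$, both estimated endpoints are within $4\hat\delta/\hat r$ of the true endpoints. The statement is read as vacuous when a denominator vanishes.*

For a fixed distribution the error is thus $O_p(N^{-1/2})$. Widening the estimated interval by $4\hat\delta/\hat r$ on each side gives a confidence region for the whole identified set.

## 5 Examples

### 5.1 Example 1: A drug acting through blood pressure

In this artificial trial, a drug $X$ affects stroke $Y$ only through blood pressure, recorded at three levels. The drug lowers blood pressure in many patients and raises it in others.

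| Blood pressure | Low | Medium | High |
|---|---|---|---|
| Probability without the drug | 0.05 | 0.90 | 0.05 |
| Probability with the drug | 0.65 | 0.05 | 0.30 |
| Risk of stroke | 0.02 | 0.20 | 0.90 |

Here $r_0=0.226$ and $r_1=0.293$, so the risk ratio is about $1.3$. The Tian–Pearl lower bound is $0.229$, and the mediator bound of Mueller et al. (2022) does not raise it.

The difference $F_0-F_1$ equals $-0.60$ on $[0.02,0.20)$ and $0.25$ on $[0.20,0.90)$. Corollary 1 gives
$$\mathrm{PN}^-=\frac{0.25\times0.70}{0.293}=0.597.$$
In every compatible model, it is therefore more probable than not that the drug caused a treated patient's stroke. The bound is attained when each patient keeps the same blood pressure rank in both arms, and the same susceptibility to stroke at all three levels.

### 5.2 Example 2: A chain of four mediators

Apply the construction in Case C of the proof of Theorem 2 to a chain with $n=4$ and $t=3$, using the matrix
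$$A=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
The second mediator holds an index $u\in\{1,2\}$ without exposure and an independent index $v\in\{1,2\}$ with exposure. The third mediator adds a fair sign, $\sigma_u$ or $\tau_v$. Given these values, the least chance of different outcomes is $(3-A_{uv}\sigma_u\tau_v)/40$. Also $r_0=r_1=1/2$, so $\mathrm{PN}=D$.

Recursion (2) couples each pair of signs separately, achieves $\sigma_u\tau_v=A_{uv}$ every time, and returns $1/20$. A single response function can satisfy at most three of these four equations, so the sharp bound is $1/16$. This is the obstruction behind the inequality of Clauser et al. (1969).

## 6 Discussion

The number three has a structural explanation. The first mediator is evaluated at only one pair of exposures. An optimal coupling for it can be chosen so that the second mediator is compared only along a forest. At the other end, a binary outcome reduces its parents to a scalar risk, and rank preservation is then optimal for both the outcome and the last mediator. With four mediators, the third is covered by neither argument, and its response function can encode a maximum cut.

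The hardness results concern the worst case as the numbers of levels grow, and small problems remain solvable by enumeration. For the upper bound without a direct edge, our reduction is from Partition and does not exclude a fully polynomial approximation scheme. Graphs with hidden confounders, and models with cross-world restrictions such as monotonicity, are not classified here.

## Supplementary material

Besides polynomial-time linear programming, we use the NP-completeness of Partition (Karp, 1972) and of Max-Cut in unweighted graphs (Garey et al., 1976). *World $x$* means the values of the variables when $X$ is set to $x$.

### S1 Proofs of Lemmas 1–4

**Lemma 1.** Order $H$ topologically as $V_0,\ldots,V_{n+1}$, so that $X$ is first and $Y$ is last. We prove $V_t\to V_{t+1}$ by downward induction on $t$. Let $V_s$ be the first child of $V_t$ in $H$. If $s>t+1$, then $V_t$ and $V_{s-1}$ are both parents of $V_s$. Condition 1 gives $V_t\to V_{s-1}$, contradicting the choice of $s$. Finally, any other parent of $V_{t+1}$ in $H$ precedes $V_t$ and is adjacent to it, so it is a parent of $V_t$. ∎

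**Lemma 2.** For any coupling,
$$E|g(Z_s)-g(Z_{s'})|=\int\mathrm{pr}\big[\mathbb I\{g(Z_s)\le u\}\ne\mathbb I\{g(Z_{s'})\le u\}\big]\,du\ \ge\int|F_s-F_{s'}|.$$
Order the finite set by $g$, breaking ties in a fixed way. Let $Z_s$ be the $U$-quantile of $P_s$, with one uniform variable $U$ shared by all $s$. The two events in the integrand are then nested, so equality holds for every pair. ∎

**Lemma 3.** (i) Among optimal couplings, take one with maximal diagonal mass. Suppose $\pi(z,z)<\min\{\mu(z),\nu(z)\}$. Then $\pi(a,z)>0$ and $\pi(z,a')>0$ for some $a,a'\ne z$. Move a small equal mass from $(a,z)$ and $(z,a')$ to $(a,a')$ and $(z,z)$. By the triangle inequality the cost does not increase, while the diagonal mass does. This is a contradiction.

The off-diagonal part of $\pi$ is therefore an optimal plan from $(\mu-\nu)_+$ to $(\nu-\mu)_+$, and these measures have disjoint supports. Replace it by an optimal vertex of their transportation polytope. The support of a vertex has no cycle, because mass could be shifted around an alternating cycle in both directions. Since the two supports are disjoint, this is a forest on the original set.

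(ii) Root each tree and draw the value at the root from its law. Draw each child from its conditional law given its parent under the assigned coupling. ∎

**Lemma 4.** Take a model compatible with $K$. For each $V$ and $p$, use fresh randomness to change $V(p)$ into $V'(p)\sim K'_V(\cdot\mid p)$ by a maximal coupling. The pairs $(R_V,R'_V)$ are independent across $V$, so the new model is compatible with $K'$.

The two models give the same $(X,Y_0,Y_1)$ unless $V'(p)\ne V(p)$ at a parent value $p$ used by the first model. Each $V$ uses at most two such values, one in each world, and they are independent of $(R_V,R_V')$. A union bound gives $2\delta(K,K')$. Now exchange the roles of $K$ and $K'$. ∎

### S2 Proofs of Theorem 1 and the corollaries

**Theorem 1.** Draw $C\sim w$ independently of the response functions of $V_1,\ldots,V_{n+1}$. Regard the response function of $V_t$ as a random map $R_t:(s,b)\mapsto S_t$. Compatibility says exactly that $R_t(s,b)\sim P_t(\cdot\mid s,b)$ for all $(s,b)$. Let $S_t$ and $S_t'$ be the states in worlds $0$ and $1$, and put
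$$\Phi_t=E\,d_t(S_t,S_t';B_{t+1}).$$
Then $\Phi_{n+1}=D$, and $\Phi_0$ is the right side of (3).

*Validity.* For $1\le t\le n+1$ we claim that
$$\Phi_t=E\,e_{t,B_t}(S_t,S_t').\tag{4}$$
If $V_t$ is late or is $Y$, then $B_{t+1}\subseteq B_t$ and (4) is immediate. If $V_t$ is early, then $B_1,\ldots,B_t\subseteq B_t$. So $(S_t,S_t')$ is a function of $B_t$ and $R_1,\ldots,R_t$, and is independent of $C$ given $B_t$. This again gives (4). By Condition 2 there is no other case.

The map $R_t$ is independent of $(S_{t-1},S_{t-1}',B_t)$. Given that this triple equals $(s,s',b)$, the pair $(S_t,S_t')$ has the law of $\{R_t(s,b),R_t(s',b)\}$. That law couples $P_t(\cdot\mid s,b)$ and $P_t(\cdot\mid s',b)$. By (2) and (4), $\Phi_t\ge\Phi_{t-1}$. Equality holds if the coupling is optimal for every triple of positive probability. In particular, $D\ge\Phi_0$.

*Attainment.* We choose the maps $R_t$ independently so that equality holds at every step. Different values of $b$ are treated independently.

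1. For $Y$, apply Lemma 2 with score $g(y)=y$. Every pair is optimally coupled. Also $d_n(z,z';b)=|q(z,b)-q(z',b)|$ for $b$ of positive probability, where $q(z,b)=K_Y(1\mid z,b)$.

2. For the first mediator, let $\{R_1(0,b),R_1(1,b)\}$ have an optimal law $\pi_b$ for the cost $e_{1,b}$, chosen as in Lemma 3(i).

3. Suppose that $V_2$ is an early mediator. A value $b$ of $B_2$ determines the value $b_1$ of $B_1$. Given $B_2=b$, the pair $(S_1,S_1')$ has law $\pi_{b_1}$, so its off-diagonal values lie on a forest. Assign to each edge $\{s,s'\}$ an optimal coupling of $P_2(\cdot\mid s,b)$ and $P_2(\cdot\mid s',b)$. Define $R_2(\cdot,b)$ by Lemma 3(ii). Diagonal pairs have cost zero and are optimal as well.

4. Any remaining mediator is $V_n$ and is late. A value $b$ of $B_n$ determines the value $b'$ of $B_{n+1}$, and $e_{n,b}(z,z')=|q(z,b')-q(z',b')|$. Apply Lemma 2 with score $q(\cdot,b')$. Every pair is optimally coupled.

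This model has $D=\Phi_0$, which proves (3).

*Upper bound.* If $X$ is a parent of $Y$, replace $Y(p)$ by $1-Y(p)$ whenever $X=1$ in $p$. This is a bijection between the models compatible with the original tables and those compatible with the exchanged tables. It leaves $w$ unchanged and sends $D$ to $1-D$.

*Running time.* Since $G$ is fixed, there are polynomially many states and covariate values. Recursion (2) has at most four stages, each consisting of polynomially many linear programs of polynomial size. ∎

**Corollary 1.** By (3) and Lemma 2, $D^-=\int_0^1|F_0-F_1|$. Also $r_1-r_0=\int_0^1(F_0-F_1)$. Substitute both in (1). The last assertion holds because $\int f_+=(\int f)_+$ exactly when $f$ has one sign almost everywhere. ∎

**Corollary 2.** Condition on the parents of $V$ in all observations. Apply Hoeffding's inequality, with a union bound over the $2^{k_V}$ subsets of the range and then over the $T$ pairs $(V,p)$. This gives $\delta(K,\widehat K)\le\hat\delta$ with probability at least $1-\alpha$.

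Let $J$ and $\hat J$ be corresponding sharp bounds on $\mathrm{pr}(X=1,Y_0=0,Y_1=1)$, and let $r=\mathrm{pr}(X=1,Y=1)$. By Lemma 4 and $J\le r$,
$$\left|\frac Jr-\frac{\hat J}{\hat r}\right|\le\frac{|J-\hat J|}{\hat r}+\frac Jr\,\frac{|r-\hat r|}{\hat r}\le\frac{4\hat\delta}{\hat r}.\qquad∎$$

### S3 Proof of Theorem 2

**Membership in NP.** The compatible laws of each $R_V$ form a polytope, defined by nonnegativity and polynomially many equations with coefficients in $\{0,1\}$. Since $D$ is multilinear in these laws, its extrema occur at tuples of vertices. A vertex has no more support points than there are equations, and its weights have polynomial length by Cramer's rule. Such a tuple is a certificate from which $D$ can be evaluated in polynomial time.

**Conventions.** In each construction, $X$ is a fair coin whatever its parents, and unmentioned vertices are constant. Each table depends only on the parents named in its description. Rows that arise in neither world are filled arbitrarily. A compatible response function may still use the other parents, so we track their values.

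Suppose a binary variable has success probability $q(p)$, and its parent values in the two worlds are $p_0,p_1$. Its response function is independent of $(p_0,p_1)$. By Lemma 2,
$$\mathrm{pr}(\text{it differs between the worlds})\ge E|q(p_0)-q(p_1)|,\tag{5}$$
with equality for the response $\mathbb I\{U\le q(p)\}$, where $U$ is uniform.

Let $\Gamma$ be a Max-Cut instance with $h\ge1$ edges and optimum $\mathrm{cut}(\Gamma)$. Orient each edge $e$ from $e^-$ to $e^+$. Let $A$ be the signed edge–vertex incidence matrix, padded with zeros to size $m\times m$. Maximizing first over $\sigma$ gives
$$\beta:=\max_{\sigma,\tau\in\{-1,1\}^m}\sum_{u,v}A_{uv}\sigma_u\tau_v=2\,\mathrm{cut}(\Gamma).$$
This is the standard reduction for the cut norm (Alon and Naor, 2006). The maximum is unchanged over $[-1,1]^m\times[-1,1]^m$.

If Condition 1 fails, we are in Case A or Case B below. If it holds and Condition 2 fails, we are in Case C.

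**Case A: two nonadjacent mediators $M,M'$ have a common child $W$ in $H$.**

Let every mediator record the exposure $x$, by copying it from $X$ or from a parent mediator. Add the following contents.

- Under exposure $0$, $M$ holds $(u,\varepsilon)$, uniform on $\{1,\ldots,m\}\times\{-1,1\}$. Under exposure $1$, it holds a fair sign $\eta$.
- In the same way, $M'$ holds $(v,\varepsilon')$ or $\eta'$.
- $W$ holds a sign $Z$. It has mean $\varepsilon\varepsilon'A_{uv}$ under exposure $0$ and equals $\eta\eta'$ under exposure $1$.
- The sign $Z$ is copied along a path to $Y$, and $Y=1$ means $Z=1$.

The parents of $M$ and of $M'$ are deterministic in each world. So $(u,\varepsilon,\eta)$ and $(v,\varepsilon',\eta')$ are functions of $R_M$ and $R_{M'}$ respectively. They are independent of each other and of $R_W$. Writing $Z_x$ for the sign in world $x$, we get
$$E(Z_0Z_1)=\frac1{m^2}\sum_{u,v}A_{uv}\,E(\varepsilon\eta\mid u)\,E(\varepsilon'\eta'\mid v)\le\frac\beta{m^2}.$$
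Equality holds for $\eta=\varepsilon\sigma_u$ and $\eta'=\varepsilon'\tau_v$ with optimal $\sigma,\tau$, and these are fair signs. Hence
$$D^-=\frac12-\frac{\mathrm{cut}(\Gamma)}{m^2}.$$

**Case B: $X$ and a mediator $M$ are nonadjacent and have a common child $W$ in $H$.**

Take a directed path $X\to L\to\cdots\to M$, so that $L\ne M$. The values of $L$ are the vertices and edges of $\Gamma$. Let $\pi^*$ put mass $1/(2h)$ on each pair $(e,e^-)$ and on each pair $(e^+,e)$. Give $L$ the first marginal of $\pi^*$ under exposure $0$ and the second under exposure $1$. Copy $L$ along the path, and let $M$ hold the copied value $l$ together with a fair sign.

The parents of $M$ are constants or copies of $L$, and they do not include $X$. The response function of $M$ therefore assigns one sign $\sigma_l$ to each $l$, used in both worlds. These signs are independent of the pair $(L_0,L_1)$ of values of $L$ in the two worlds.

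For edges $e$ and vertices $a$, define labels
$$g_0(e)=(e^-,-),\quad g_0(a)=(a,+),\quad g_1(e)=(e^+,+),\quad g_1(a)=(a,-).$$
Number the labels $1,\ldots,k$. Then $g_0(l)=g_1(l')$ exactly when $\pi^*(l,l')>0$; call such pairs *matched*. Let $W$ be binary with success probability
$$\frac{4g_x(l)+\xi_x(l)\sigma_l}{4k+1},$$
where $\xi_x(l)=-1$ if $x=1$ and $l$ is an edge, and $\xi_x(l)=1$ otherwise. Copy $W$ along a path to $Y$.

Fix the signs, and let $c(l,l')$ be $4k+1$ times the absolute difference between the success probabilities in the two worlds. Then $c\le2$ on matched pairs and $c\ge2$ on all other pairs. Every matched pair contains an edge, and each edge has mass $1/(2h)$ under each exposure. So any law $\pi$ of $(L_0,L_1)$ satisfies $\pi\le\pi^*$ on matched pairs. It follows that
$$\sum\pi c\ \ge\ \sum\pi^*c=\frac1{2h}\sum_e\big(|\sigma_e-\sigma_{e^-}|+|\sigma_e+\sigma_{e^+}|\big).$$
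The summand equals $2$ if $\sigma_{e^-}=\sigma_{e^+}$. Otherwise it is zero for a suitable $\sigma_e$.

The resulting lower bound is attained by taking $\pi=\pi^*$, optimal signs multiplied by one common fair sign, and equality in (5). Hence
$$D^-=\frac{h-\mathrm{cut}(\Gamma)}{h(4k+1)}.$$

**Case C: Condition 1 holds, and a mediator $V_t$ is neither early nor late.**

Here $t\ge2$. Let every mediator record $x$. We first arrange that $V_{t-1}$ holds $u$ in world $0$ and $v$ in world $1$, with $(u,v)$ uniform on $\{1,\ldots,m\}^2$.

- If $t\ge3$, let $V_{t-2}$ draw a uniform $u$ under exposure $0$ and hold nothing further under exposure $1$. Let $V_{t-1}$ copy $u$ under exposure $0$ and draw a uniform $v$ under exposure $1$. Given the covariates, $u$ and $v$ are evaluations of different response functions at deterministic parent values. Thus $(u,v)$ is uniform and independent of the covariates.
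- If $t=2$, choose a covariate in $B_1\setminus B_2$ and give it a uniform component $(u,v)$. Let $V_1$ read $u$ or $v$ according to $x$.

Let $V_t$ copy this index and add a fair sign. No nonconstant covariate, including the one introduced below, is a parent of $V_t$. Its parent values are therefore determined by $x$ and the index. Its response function amounts to fair signs $(\sigma_u)$ and $(\tau_v)$ with an arbitrary joint law, independent of $(u,v)$ and the covariates.

Attach an $m\times m$ array to each value of $V_t$:
$$z_{ij}(0,u,\sigma)=\mathbb I(i=u)A_{ij}\sigma,\qquad z_{ij}(1,v,\tau)=\mathbb I(j=v)\tau.$$
The two arrays overlap only at $(u,v)$, where $|A_{uv}\sigma-\tau|=1-A_{uv}\sigma\tau$. So
$$\|z(0,u,\sigma)-z(1,v,\tau)\|_1=a_{uv}-A_{uv}\sigma\tau,\qquad a_{uv}=m+\sum_{j\ne v}|A_{uj}|.\tag{6}$$
Write $z,z'$ for the arrays in the two worlds. We now arrange that the minimum of $D$ over the later mechanisms is $\kappa E\|z-z'\|_1$, for an explicit $\kappa>0$.

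- If $t=n$, choose a covariate in $B_{n+1}\setminus B_n$ and give it an independent uniform component $(i,j)$. It may be the covariate used above. Let $Y=1$ with probability $(1+z_{ij})/2$. By (5), the claim holds with $\kappa=1/(2m^2)$.
- If $t<n$, put $\ell=m^2$ and list the entries of the array as $z_1,\ldots,z_\ell$. Let $V_{t+1}$ hold $Q\in\{0,1/\ell,\ldots,1\}$ with
$$\mathrm{pr}(Q<j/\ell\mid V_t)=\frac{j+z_j/2}{\ell+1}\qquad(j=1,\ldots,\ell).$$
These numbers lie in $(0,1)$ and are nondecreasing in $j$. Later mediators copy $Q$, and $Y=1$ with probability $Q$. Apply (5) to $Y$ and then Lemma 2 to $V_{t+1}$. Rank-preserving mechanisms attain both inequalities, and the claim holds with $\kappa=1/\{2\ell(\ell+1)\}$.

Now $E(A_{uv}\sigma_u\tau_v)\le\beta/m^2$, with equality for optimal signs multiplied by one common fair sign. Let $\bar a$ be the average of the $a_{uv}$. By (6),
$$D^-=\kappa\,(\bar a-\beta/m^2).$$
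This formula holds for any matrix with entries in $\{-1,0,1\}$, including the one in Example 2.

**Completion of part (i).** In all three cases, $D^-=c_0-\gamma\,\mathrm{cut}(\Gamma)$. The constants $c_0$ and $\gamma>0$ are computable in polynomial time, and $1/\gamma$ is polynomially bounded.

Mix every row of every table with the uniform law, using a rational weight small enough that $\delta(K,K')\le\gamma/40$. The tables become strictly positive, and $X$ remains a fair coin independent of the covariates. By Lemma 4, $D^-$ changes by at most $4\delta(K,K')\le\gamma/10$. An approximation of the new $D^-$ within $\gamma/4$ therefore determines $\mathrm{cut}(\Gamma)$, and comparison with a suitable threshold decides Max-Cut.

For these instances, each of the three probabilities of causation is an affine function of $D$. Its coefficients are computable in polynomial time, and its slope is at least $1/2$. This proves (i).

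**Part (ii).** Suppose first that $X$ is a parent of $Y$, so that one of the conditions fails. The exchange of outcome probabilities in Theorem 1 does not use either condition. It turns the positive instances above into instances of the upper bound problem.

Suppose now that $X$ is not a parent of $Y$. Take a directed path $X\to L\to\cdots\to Y$, so that $L\ne Y$. Given a Partition instance $b_1,\ldots,b_m$ of positive integers with sum $b$, give $L$ the law $\mu(l)=b_l/b$ under both exposures. Copy $L$ along the path, and let $Y$ be a fair coin whatever its parents.

Coding $Y$ as a sign, its response function assigns a fair sign $\sigma_l$ to each $l$. These signs are independent of $(L_0,L_1)$, and $D=\mathrm{pr}(\sigma_{L_0}\ne\sigma_{L_1})$.

If some set has $\mu$-mass $1/2$, couple $L_0$ and $L_1$ so that exactly one of them lies in it. Give this set one fair sign and its complement the opposite sign. Then $D=1$. If no such set exists, then for every realization of the signs,
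$$\mathrm{pr}(\sigma_{L_0}=\sigma_{L_1}\mid\sigma)=\tfrac12E\big(|\sigma_{L_0}+\sigma_{L_1}|\,\big|\,\sigma\big)\ge\Big|\sum_l\mu(l)\sigma_l\Big|\ge\frac1b.$$
Thus $D^+=1$ in the first case and $D^+\le1-1/b$ in the second. Mixing with uniform tables so that $\delta(K,K')\le1/(40b)$ keeps a gap, and the mixing weight has polynomial length. The same affine relations complete the proof. ∎
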